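# Covering Vectors And Orderings In Linear Complementarity Algorithms For Infinite Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fearnley, Jurdziński and Savani showed that Lemke's algorithm with the unit covering vector, and the Cottle-Dantzig algorithm with one particular ordering, can take about $2^{n/2}$ pivots on parity games with $n$ vertices. They asked whether other choices, and random ones in particular, do better. We show that every rule, randomized or not, that chooses the initial strategy and the covering vector or ordering from the game graph needs $2^{n/2-O(\sqrt n)}$ expected pivots on some parity game. This cannot be extended to all choices that depend on the rewards: for every discounted game and every initial strategy, some covering vector and some ordering lead to $O(n^3)$ pivots. If chance moves are allowed, there are games on which the Cottle-Dantzig algorithm is exponential for every ordering.

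## 1 Introduction

Parity games reduce to average-reward games [10], these reduce to discounted games [19], and discounted games reduce to the P-matrix linear complementarity problem (LCP) [11]. The classical pivoting methods for the LCP [5] therefore solve all three. Polynomial-time algorithms for parity and average-reward games were announced in 2026 (see [4] and the references there). They rest on different ideas, and they leave open how the pivoting methods behave.

Fearnley, Jurdziński and Savani [6] expressed two of these methods, Lemke's algorithm and the Cottle-Dantzig algorithm, in the language of games. Both start from an initial strategy. The first also takes a *covering vector*, and the second takes an *ordering* of the vertices. The main theorems of [6] are lower bounds of order $2^{n/2}$ for one covering vector and one ordering, each from a prescribed initial strategy. Other choices, and randomized ones in particular, are left open there. The games of [6] have no cycle except at the sink, so a topological ordering solves them in linearly many pivots. In this paper we determine whether these choices can help.

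Our first main contribution is a lower bound for all choices that do not depend on the rewards (Theorem 15). We give one graph with at most $n$ vertices and a distribution of parity games on it. For *every* initial strategy, and *every* covering vector or ordering, the expected number of pivots is at least $2^{n/2-O(\sqrt n)}$. A variant gives $2^{\Omega(n/k)}$ pivots with probability at least $1-2^{-k}$. So randomizing the choices does not help, and the exponent of [6] is kept up to lower-order terms. We also give single discounted games that are hard for all covering vectors whose entries lie within a given ratio, even an exponentially large one (Theorem 16).

The strongest statement one could hope for is a single game that is hard for all covering vectors or for all orderings. Black [3] proved such a statement for the shadow simplex method, a close relative of Lemke's algorithm. Our second main contribution is that it is false for the games of [6]. Every discounted game, from every initial strategy, has an ordering and a covering vector with which the algorithms make at most $n+n^3/4$ pivots (Theorems 6 and 8). No non-degeneracy assumption is needed. The proof uses the absence of chance moves, and for orderings this is essential: we give stochastic games on which every ordering is exponential (Theorem 17).

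We know of no earlier results on these questions, but there is related work. In the LCP of a game, the rewards enter only through the right-hand side. Some classes of matrices have a covering vector that is good for all right-hand sides [15], and Theorem 15 shows that the matrices of games are very far from having one. Random orderings make Murty's exponential LCP easy for the least-index rule [8], whereas Bland's rule with a random ordering has a subexponential lower bound [7]. Recent exponential bounds for deterministic discounted games [13, 16] concern strategy improvement with Dantzig's rule and its relatives.

We also borrow several tools. Our counter is the ladder of [6], which derives from [2], and its stochastic version is in the spirit of [14]. We use potential transformations [9], covering vectors with geometrically growing entries [1, 18], and a distance argument familiar from parametric shortest paths [12].

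## 2 Preliminaries

An *arena* is a directed graph on $n$ vertices, each owned by Max or by Min, and each with one or two outgoing edges. Vertices with two edges are *choice vertices*, and they form the set $U=U_{\rm Max}\cup U_{\rm Min}$. Duplicating the edges of the other vertices gives a binary game in the sense of [6], and neither algorithm ever switches to a duplicate. We put $s_v=1$ if Max owns $v$ and $s_v=-1$ otherwise. The head of an edge $e$ is denoted by $e^+$.

A *discounted game* $G$ consists of an arena, edge rewards $r(e)$, and a discount factor $0<\beta<1$. The *optimality equation* at $v$ says that $y(v)$ is the maximum (if $s_v=1$) or the minimum (if $s_v=-1$) of $r(e)+\beta y(e^+)$ over the edges $e$ leaving $v$.

A *joint strategy* $\sigma$ selects an edge $\sigma(v)$ at every vertex. The discounted sum of rewards along the resulting play from $v$ is $\mathrm{Val}^\sigma(v)$. For $v\in U$ the other edge is $\bar\sigma(v)$, and *switching* $v$ exchanges the two. The *balance* of $v$ is
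$$\mathrm{Bal}^\sigma(v)=s_v\big(\mathrm{Val}^\sigma(v)-r(\bar\sigma(v))-\beta\,\mathrm{Val}^\sigma(\bar\sigma(v)^+)\big).$$

**Theorem 1 ([17]).** *The optimality equations have a unique solution, the vector of values of $G$, and it is continuous and monotone in the rewards. Call an edge* tight *if it attains the maximum or minimum in this solution. A joint strategy has no negative balance if and only if it uses only tight edges. It is then optimal, and $\mathrm{Val}^\sigma$ is the vector of values.*

Fix an initial joint strategy $\rho$. Its edges are the *right* edges, and all other edges are *left* edges.

**Definition 2 (Penalised Game).** *For $t\in[0,\infty]^U$, the game $G(t)$ is obtained by subtracting $s_vt_v$ from the reward of the left edge of each $v\in U$. If $t_v=\infty$ the edge is deleted.*

Let $R=\max_e|r(e)|$. Either player may keep to right edges, so the values of $G(t)$ are at most $R/(1-\beta)$ in absolute value. Hence a left edge with $t_v>2R/(1-\beta)$ is never tight, and the values are continuous on all of $[0,\infty]^U$.

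We now recall the two algorithms as described in [6].

**Lemke's algorithm** takes a covering vector $d\in\mathbb R^U_{>0}$. It starts with $\rho$ and with $z$ so large that $\rho$ is optimal in $G(zd)$, and it lowers $z$ continuously to $0$. Whenever $z>0$ and some vertex has a zero balance in $G(zd)$ that is about to become negative, one such vertex is switched.

**The Cottle-Dantzig algorithm** takes an ordering $v_1,\dots,v_p$ of $U$ and starts with $\rho$. Major iteration $i$ does nothing if $v_i$ has non-negative balance. Otherwise it adds a bonus $s_{v_i}w$ to the right edge of $v_i$ and raises $w$ continuously from $0$. Whenever one of $v_1,\dots,v_{i-1}$ has a zero balance that is about to become negative, one such vertex is switched. When the balance of $v_i$ reaches zero, $v_i$ is switched and the bonus is removed.

Each switch is a *pivot*. All our bounds hold however ties are broken.

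## 3 The Cottle-Dantzig Algorithm With A Good Ordering

For $A\subseteq U$, let $G[A]$ be $G$ with the left edges outside $A$ deleted. For $u\in A$, let $G[A,u,\theta]$ be $G[A]$ with the penalty $\theta$ at $u$. As $\theta$ falls from $\infty$ to $0$, this game moves from $G[A\setminus\{u\}]$ to $G[A]$. A major iteration follows exactly this path. We write $A_i=\{v_1,\dots,v_i\}$.

**Proposition 3.** *Suppose that $v_i$ has balance $-\theta_0$ at the start of major iteration $i$. The values of the current strategy at that moment are those of $G[A_i,v_i,\theta]$ for every $\theta\ge\max(\theta_0,0)$. Whenever $v_i$ has balance $-\theta\le0$ during the iteration, the current values, bonus included, are those of $G[A_i,v_i,\theta]$.*

We construct the ordering backwards. The key observation is that some vertex can always be penalised without its owner wanting to react anywhere else.

**Proposition 4.** *Every non-empty $A\subseteq U$ contains a vertex $u$ with one of the following properties.*

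*(i) The right edge of $u$ is tight in $G[A]$.*

*(ii) For every $\theta\in[0,\infty]$, no vertex of $A\setminus\{u\}$ with the same owner as $u$ has a tight right edge in $G[A,u,\theta]$.*

An ordering is *good* if every $v_i$ satisfies (i) or (ii) with $A=A_i$. Applying Proposition 4 repeatedly, starting from $A=U$, produces a good ordering. The proof shows that this requires solving $O(n^2)$ games of the form $G[A]$.

Under a good ordering only the opponent reacts to the bonus at $u$, and the opponent can only move away from $u$. Let $\mathrm{dist}_\sigma(x)$ be the number of steps that the play of $\sigma$ from $x$ takes to reach $u$, or $\infty$ if it never does. Switching a vertex $v\ne u$ is *evasive* if $\mathrm{dist}_\sigma(\bar\sigma(v)^+)>\mathrm{dist}_\sigma(\sigma(v)^+)$.

**Proposition 5.** *Suppose that the reward of $\sigma(u)$ is changed in favour of the owner of $u$. Then the balance of $u$ increases. If the balance of a vertex $v$ of the other player decreases, then switching $v$ is evasive. Moreover, a sequence of evasive switches contains each vertex at most $n-1$ times.*

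**Theorem 6.** *For every discounted game and every initial strategy, the Cottle-Dantzig algorithm with a good ordering makes at most*
$$|U|+(n-1)\,|U_{\rm Max}|\,|U_{\rm Min}|\;\le\; n+n^3/4$$
*pivots.*

## 4 Lemke's Algorithm With A Good Covering Vector

Fix a good ordering and put $d_{v_j}=K^j$. For large $K$ the penalties become negligible one at a time, so Lemke's algorithm resembles the Cottle-Dantzig algorithm. The two may resolve ties differently, so we count the pivots directly.

For a joint strategy $\sigma$ and $v\in U$, the balance of $v$ in $G(t)$ is an affine function $\alpha+\sum_j\gamma_jt_{v_j}$. In $G(zd)$ it equals $\alpha+z\Gamma(K)$, where $\Gamma(K)=\sum_j\gamma_jK^j$. Call the pair $(\sigma,v)$ *critical* if $\alpha<0$, $\Gamma(K)>0$, and $\sigma$ is optimal in $G(zd)$ for $z=-\alpha/\Gamma(K)$. Every pivot is a critical pair, and it takes place at this value of $z$. The *level* of the pair is the degree of $\Gamma$.

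**Proposition 7.** *There is a $K_0$ such that the following hold for all $K\ge K_0$.*

*(a) If $(\sigma,v)$ is critical of level $i$, then $\gamma_i>0$ and $v\in A_i$. Moreover, there is $\theta\in(0,\infty)$ such that all edges of $\sigma$ and both edges of $v$ are tight in $G[A_i,v_i,\theta]$.*

*(b) The levels of successive pivots never decrease.*

*If the game is rational, a suitable $K_0$ can be computed in polynomial time.*

The pivots of level $i$ thus play the part of major iteration $i$.

**Theorem 8.** *For every discounted game and every initial strategy, Lemke's algorithm with the covering vector $d_{v_j}=K^j$, where the ordering is good and $K\ge K_0$, makes at most $|U|+(n-1)|U_{\rm Max}||U_{\rm Min}|\le n+n^3/4$ pivots.*

Theorems 6 and 8 do not give a faster way to solve games, because games are solved in order to find the ordering. They show that any exponential lower bound must restrict the choice of ordering or covering vector.

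## 5 Exponential Lower Bounds

We treat a parity game as a discounted game through the standard reductions. An edge of priority $c$ has reward $(-B)^c$, where $B\ge n$, and we require
$$1-\beta\le 1/(BW),\tag{1}$$
where $W$ is the largest absolute reward. The usual choice, $B=n$ and $1-\beta=1/(4n^3W)$ [10, 19], satisfies (1).

Priorities can be moved to vertices by subdividing all edges and giving the original vertices priority $0$. This adds no choice vertices. On the original vertices it amounts to squaring $\beta$ and applying an increasing affine map to the rewards, so the pivot counts below carry over.

### Counting Pivots

We never need to trace a run of either algorithm. Consider a family of games with a real parameter $z\ge0$. A vertex *alternates $k$ times* if there are $z_0<\dots<z_k$ such that the vertex has a unique tight edge at each $z_i$, and this edge differs for consecutive $i$. Let $\mathbf 1_u$ be the indicator vector of $u$.

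**Proposition 9.** *Suppose that $v$ alternates $k$ times in the family $G(zd)$. If $d>0$, then Lemke's algorithm with covering vector $d$ makes at least $k$ pivots. If $d=\mathbf 1_u$ with $u\ne v$, then the Cottle-Dantzig algorithm makes at least $k$ pivots under every ordering that ends with $u$.*

The ladder of [6] repeatedly folds the difference between two values. We need a version of this mechanism that tolerates errors.

**Proposition 10.** *Let $c_k\ge2$, and let $c_i\ge2c_{i+1}+1$ for $1\le i<k$. Let $\Delta_0,\dots,\Delta_k$ be continuous functions on an interval, such that $\Delta_i$ is everywhere within $1$ of $|\Delta_{i-1}|-c_i$. Suppose that $\Delta_0=0$ at some point and $|\Delta_0|\ge2c_1$ at another. Then there is an increasing sequence of $2^{k-1}+1$ points at which $|\Delta_k|\ge c_k-1$ and the signs of $\Delta_k$ alternate.*

### The Games

The idea is to let any part of the graph serve either as part of a ladder or as a cycle that drives the ladder. A cycle magnifies its total penalty by a factor of at least $1/(n(1-\beta))$. A suitable cycle therefore moves the input of the ladder through its whole range while the penalties inside the ladder are still negligible.

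Let $q\ge3$ and $m\ge2$. The arena $\mathcal H_{q,m}$ has a hub $h$, a sink $\bot$, and a ring of $q$ blocks, indexed by $j=1,\dots,q$ modulo $q$. Block $j$ consists of layers $0,\dots,m$. Layer $i$ contains a Max vertex $a_{j,i}$ and a Min vertex $b_{j,i}$. For each $j$ there are four further vertices $h_j,o_j,a'_j,b'_j$. All vertices outside the blocks belong to Max. In total there are $N=q(2m+6)+2\ge32$ vertices. Each vertex has a *default* edge and possibly one other edge.

| Vertex | Default edge to | Other edge to |
|---|---|---|
| $h$ | $h$ | $h_1$ |
| $h_j$ | $o_j$ | $h_{j+1}$, if $j<q$ |
| $o_j$ | $a_{j,m}$ | $b_{j,m}$ |
| $a_{j,i}$ and $b_{j,i}$, for $i\ge1$ | $a_{j,i-1}$ | $b_{j,i-1}$ |
| $a_{j,0}$ | $a'_j$ | $a_{j-1,m}$ |
| $b_{j,0}$ | $b'_j$ | $b_{j-1,m}$ |
| $a'_j$ | $h$ | none |
| $b'_j$ | $h$ | $\bot$ |
| $\bot$ | $\bot$ | none |

A *$j$-route* is a simple cycle through $h$ of one of three types.

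- Type 0 is the loop at $h$.
- Type 1 passes through $o_j$, descends block $j$, and returns through $a'_j$ or $b'_j$.
- Type 2 passes through $o_j$, descends blocks $j$ and $j-1$, and returns through $a'_{j-1}$ or $b'_{j-1}$.

**Definition 11 (The Game $G_{j,C}$).** *Let $C$ be a $j$-route and let $\ell=(q-2)m$. The* ladder *consists of layers $1,\dots,m$ of blocks $j+1,\dots,j+q-2$, renumbered $1,\dots,\ell$ in this order. Both edges of every ladder vertex are* open. *Every other vertex has exactly one open edge:*

- *at a vertex of $C$, the edge of $C$;*
- *at $a_{k,0}$ and $b_{k,0}$ for $j+2\le k\le j+q-2$, the edge into block $k-1$;*
- *at $b'_{j+1}$, the edge to $\bot$;*
- *elsewhere, the default edge.*

*The remaining edges are* closed. *The edges leaving the Min vertex of ladder layer $i$ have priority $2(\ell-i)$, and all other open edges have priority $0$. Closed edges have priority $2\ell+1$ at Max vertices and $2\ell+2$ at Min vertices.*

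All these games have $W=B^{2\ell+2}$, and we use the same $B$ and $\beta$ for all of them. Put $Z=B^{2\ell}$, so that (1) gives $(1-\beta)Z\le N^{-3}$.

Let $\delta$ be a real function on the edges. We write $\delta(C)$ for the discounted sum of $\delta$ along the play that starts at $h$ and repeats $C$ forever. The *drift* of $(j,C)$ is
$$f(j,C)=\delta(C)-\delta(b'_{j+1},\bot).$$

**Definition 12 (Driving).** *The function $\delta$* drives *$(j,C)$ if the following hold.*

- *It vanishes on the loop at $\bot$.*
- *We have $|\delta|\le Z$ on the edges $(b'_k,\bot)$, and $|\delta|\le8/N^2$ on all other edges.*
- *We have $|\delta(C)|\le2Z$ and $|f(j,C)|\ge Z/(3N)$.*

**Proposition 13.** *Let $r$ be the reward function of $G_{j,C}$, and suppose that $\delta$ drives $(j,C)$. Then both vertices of ladder layer $\ell$ alternate $2^{\ell-2}$ times in the family of games with rewards $r+z\delta$.*

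We choose a random game by picking $j$, then a type, and then a $j$-route $C$ of that type, each uniformly. One difficulty is that the penalties of the two players have opposite signs and can cancel along a cycle. We handle this by normalising the penalties with a potential. After that, they can be small on all routes only if they are small on all edges that do not enter the sink.

**Proposition 14.** *Fix any initial strategy on $\mathcal H_{q,m}$ and any non-zero $d\in\mathbb R^U_{\ge0}$. With probability at least $1/(12q)$, both vertices of ladder layer $\ell$ alternate $2^{\ell-2}$ times in the family $G_{j,C}(zd)$.*

This gives our main lower bound.

**Theorem 15.** *In each of the following cases there are an arena with at most $n$ vertices and a distribution of parity games on it, such that the stated bound holds for every initial strategy, for Lemke's algorithm with every covering vector, and for the Cottle-Dantzig algorithm with every ordering.*

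*(a) For all large $n$, the expected number of pivots is at least $2^{n/2-O(\sqrt n)}$.*

*(b) For all integers $k\ge1$ and $n\ge800k$, the number of pivots is at least $2^{n/(150k)-7}$ with probability at least $1-2^{-k}$.*

*Consequently, consider any randomized rule that chooses the initial strategy and the covering vector or ordering from the arena and the discount factor. For each of the two bounds there is a fixed parity game on which the rule obeys that bound.*

Even a rule that reads the rewards cannot succeed unless its covering values are extremely unequal. In particular, the exponential spread in Theorem 8 is necessary.

**Theorem 16.** *Let $K\ge1$, let $C$ be the loop at $h$, and suppose that $1-\beta\le1/(KBW)$. Start from any strategy that does not use $C$. For every covering vector with $\max_v d_v\le K\min_v d_v$, Lemke's algorithm makes at least $2^{\ell-2}$ pivots on $G_{1,C}$.*

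### Games With Chance Moves

In a *stochastic* discounted game the head of an edge may be a probability distribution on vertices, and $y(e^+)$ denotes the expectation of $y$. Theorem 1, the two algorithms, and Propositions 3 and 9 carry over unchanged. The distance argument of Proposition 5 does not, because with averaging a single player can operate a ladder. Placing six such ladders in a ring gives a lower bound with no restriction on the ordering.

**Theorem 17.** *For every $m\ge2$ there are a stochastic discounted game and an initial strategy from which the Cottle-Dantzig algorithm makes at least $2^{m-2}$ pivots under every ordering. The game has $12m+7$ vertices, of which $6m$ are choice vertices, and all its numbers have $O(m)$ bits.*

## 6 Future Work

We have not proved an analogue of Theorem 17 for Lemke's algorithm. Does every stochastic game have a non-empty open set of covering vectors that give polynomially many pivots?

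For deterministic games, we do not know whether the cubic bound is tight, or whether the exponent $n/2$ can be raised towards the trivial bound $n$. We also do not know whether $2^{\Omega(n)}$ pivots can be forced with probability $1-o(1)$ in Theorem 15(b). Finally, our results leave room for a simple rule that reads the rewards and finds a good ordering without solving any games.

# A Proofs for Section 3

## A.1 Proof of Proposition 3

*Proof.* We check the optimality equations of $G[A_i,v_i,\theta]$ for the current values $y$. Vertices outside $A_i$ use their right edges, and vertices in $A_{i-1}$ have non-negative balances. So the equations hold at all these vertices.

Let $e$ and $e'$ be the left and right edges of $u=v_i$. If the bonus is $w\ge0$ and the balance of $u$ is $-\theta$, then
$$y(u)=r(e)-s_u\theta+\beta y(e^+)=r(e')+s_uw+\beta y(e'^+).$$
Thus the penalised left edge attains $y(u)$, and the right edge without its bonus is no better for the owner. At the start of the iteration the right edge attains $y(u)$, and the left edge with any penalty $\theta\ge\theta_0$ is no better. □

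## A.2 Proof of Proposition 4

*Proof.* Suppose that no vertex of $A$ satisfies (i). By symmetry we may assume that $A$ contains a Max vertex. For $v\in A$, let $y_v$ be the vector of values of $G[A\setminus\{v\}]$. Choose a Max vertex $u\in A$ for which the sum of the entries of $y_u$ is largest. We show that $u$ satisfies (ii).

Let $y$ be the vector of values of $G[A,u,\theta]$, and suppose that another Max vertex $v\in A$ has a tight right edge in this game. Raising the penalty at $u$ to $\infty$ cannot increase any value, so $y_u\le y$. Deleting the left edge of $v$ leaves $y$ unchanged, and then removing the penalty at $u$ cannot decrease any value. So $y\le y_v$. By the choice of $u$ we get $y_u=y_v$.

Now $y_u$ satisfies the optimality equations of $G[A]$ at every vertex other than $u$, and $y_v$ satisfies them at every vertex other than $v$. The common vector therefore satisfies all of them, and it is the vector of values of $G[A]$. Since it equals $y_u$, the right edge of $u$ is tight in $G[A]$. This contradicts the failure of (i). □

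## A.3 Proof of Proposition 5

*Proof.* Let $D(x)$ be the sum of $\beta^k$ over all times $k$ at which the play of $\sigma$ from $x$ is at $u$. This is the contribution coefficient of [6]. We have $D(u)\ge1$ and $D(x)=\beta^{\mathrm{dist}_\sigma(x)}D(u)$, where $\beta^\infty=0$.

Adding $s_uw$ to the reward of $\sigma(u)$ adds $s_uwD(x)$ to $\mathrm{Val}^\sigma(x)$. The balance of $u$ therefore changes at the rate $D(u)-\beta D(\bar\sigma(u)^+)>0$. If $s_v=-s_u$, the balance of $v$ changes at the rate
$$\beta\big(D(\bar\sigma(v)^+)-D(\sigma(v)^+)\big),$$
which is negative exactly when switching $v$ is evasive.

Now consider an evasive switch at $v$. The old distance of $v$ is finite. If the old play from $\bar\sigma(v)^+$ meets $v$ before $u$, the new distance of $v$ is $\infty$. Otherwise it is $1+\mathrm{dist}_\sigma(\bar\sigma(v)^+)$. In both cases it has strictly increased. The distance of any other vertex is unchanged unless its play meets $v$ before $u$, in which case it also increases. Distances of vertices other than $u$ lie in $\{1,\dots,n-1,\infty\}$, which gives the bound. □

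## A.4 Proof of Theorem 6

*Proof.* Consider major iteration $i$, and put $u=v_i$. If (i) holds, then $G[A_{i-1}]$ and $G[A_i]$ have the same values. By Proposition 3 these are the values of the current strategy. So $u$ has non-negative balance and there is no pivot.

Suppose that (ii) holds. A vertex $v\ne u$ is switched only when its balance is zero. By Proposition 3, both of its edges are then tight in some $G[A_i,u,\theta]$. Hence $v$ belongs to the opponent of the owner of $u$, and the switch is evasive by Proposition 5. The iteration thus consists of at most $n-1$ switches of each of the opponent's vertices in $A_{i-1}$, followed by one switch of $u$.

In the sum over $i$, each pair of a Max and a Min choice vertex is counted at most once. □

# B Proofs for Section 4

## B.1 Proof of Proposition 7

*Proof.* Let $(\alpha,\Gamma)$ and $(\alpha',\Gamma')$ range over the data of all pairs $(\sigma,v)$. Choose $K_0\ge1$ larger than every real root of every non-zero polynomial of the form $\Gamma$ or $\alpha'\Gamma-\alpha\Gamma'$. For a rational game, Cramer's rule and Cauchy's root bound allow $K_0=2^{P(L)}$, where $P$ is a fixed polynomial and $L$ is the input length.

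At $z=-\alpha/\Gamma(K)$, any other balance equals $(\alpha'\Gamma-\alpha\Gamma')/\Gamma$. The difference between two such values of $z$ is $(\alpha'\Gamma-\alpha\Gamma')/(\Gamma\Gamma')$. So neither the set of critical pairs nor the order of their values of $z$ depends on $K\ge K_0$, and we may let $K\to\infty$.

Let $(\sigma,v)$ be critical of level $i$. Since $\Gamma(K)>0$ for all large $K$, we have $\gamma_i>0$. The penalty $zK^j=-\alpha K^j/\Gamma(K)$ tends to $0$ for $j<i$, to $\theta=-\alpha/\gamma_i>0$ for $j=i$, and to $\infty$ for $j>i$.

For every $K\ge K_0$, the edges of $\sigma$ and both edges of $v$ are tight in $G(zd)$. Left edges with large penalties are not tight, so none of these edges is the left edge of a vertex outside $A_i$. By continuity they are all tight in $G[A_i,v_i,\theta]$. This proves (a).

A pair of level $i$ has $z=\Theta(K^{-i})$. So pairs of lower level have strictly larger $z$, which proves (b). □

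## B.2 Proof of Theorem 8

*Proof.* By Proposition 7(b), the pivots of level $i$ are consecutive. Put $u=v_i$, and let $(\sigma,v)$ be one of them. Since $\gamma_i>0$, lowering $t_u$ alone lowers the balance of $v$.

If $\sigma(u)$ is the right edge, then $t_u$ affects no balance except that of $u$, so $v=u$. If $\sigma(u)$ is the left edge, then lowering $t_u$ changes the reward of $\sigma(u)$ in favour of its owner. This raises the balance of $u$ by Proposition 5, so $v\neq u$. Thus $u$ is switched at most once at level $i$, and this happens before all other pivots of that level.

In either case, Proposition 7(a) shows that the left edge of $u$ is tight in $G[A_i,u,\theta]$ for some $\theta>0$. Under (i), this game has the same values as $G[A_i]$, and so its penalised left edge is not tight. Hence there are no pivots of level $i$.

Under (ii), every switched vertex $v\ne u$ belongs to the opponent, because it lies in $A_i$ and both its edges are tight. The switch is evasive by Proposition 5. The count is now the same as in the proof of Theorem 6. □

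# C Proofs for Section 5

## C.1 Proof of Proposition 9

*Proof.* For each $z\ge0$, in decreasing order, Lemke's algorithm holds a strategy that is optimal in $G(zd)$. This strategy uses the unique tight edge of $v$ at each of $z_k,\dots,z_0$. So $v$ is switched at least $k$ times.

If $u$ is last in the ordering, then $G[U,u,z]=G(z\mathbf 1_u)$. During the last major iteration a negative balance of $u$ rises continuously to zero. By Proposition 3, the current values therefore pass through the values of $G(z\mathbf 1_u)$ for all $z\ge0$, in decreasing order of $z$. The edges of $v\ne u$ carry neither a bonus nor a penalty, so the current edge at $v$ is tight in the corresponding game. The conclusion follows as before. □

## C.2 Proof of Proposition 10

*Proof.* We prove the corresponding claim for $\Delta_i$ by induction on $i$. At the two given points we have $\Delta_1\le-(c_1-1)$ and $\Delta_1\ge c_1-1$, respectively.

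Suppose that we have $2^{i-1}+1$ points for $\Delta_i$. At each of them,
$$\Delta_{i+1}\ge c_i-2-c_{i+1}\ge c_{i+1}-1.$$
Between two consecutive points $\Delta_i$ has a zero, and there $\Delta_{i+1}\le-(c_{i+1}-1)$. Adding one zero from each gap gives $2^i+1$ points for $\Delta_{i+1}$. □

## C.3 Proof of Proposition 13

*Proof.* Subtract $1$ from all rewards, which does not affect tightness. The edges of the Min vertex in ladder layer $i$ now have reward $c_i=B^{2(\ell-i)}-1$. All other open edges have reward $0$, and every closed edge costs its owner at least $NZ$.

Fix $z\in[0,1]$. Let $y$ be the vector of values for the rewards $r+z\delta$ when the closed edges are deleted. Then $y(h)=z\delta(C)$ and $y(\bot)=0$.

A cycle that avoids $h$ and $\bot$ must go round the whole ring. It then uses an edge from block $j+1$ to block $j$, and both such edges are closed. Hence every play along open edges reaches $h$ or $\bot$ without repeating a vertex. Since $|\delta(C)|\le2Z$ and $|\delta(b'_{j+1},\bot)|\le Z$, every vertex satisfies
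$$|y(v)|\le2Z+\sum_ic_i+8/N\le3Z.$$
Taking a closed edge would give its owner at most $-NZ+Z+3Z<-3Z$. So $y$ also solves the optimality equations of the full game.

For every edge $e$ other than the edges $(b'_k,\bot)$, we have
$$|z\delta(e)+\beta y(e^+)-y(e^+)|\le 8/N^2+3Z(1-\beta)\le8/N^2+3/N^3<0.01.$$
Let $a_i$ and $b_i$ be the vertices of ladder layer $i$, and put $a_0=a_{j+1,0}$ and $b_0=b_{j+1,0}$. The two choices at $a_i$ or $b_i$ lead to $a_{i-1}$ and $b_{i-1}$, either directly or through one vertex with a single open edge. Therefore, up to errors of at most $0.02$,
$$y(a_i)=\max\{y(a_{i-1}),y(b_{i-1})\},\qquad y(b_i)=\min\{y(a_{i-1}),y(b_{i-1})\}+c_i.$$
So $\Delta_i=y(a_i)-y(b_i)$ is a continuous function of $z$ that is within $0.04$ of $|\Delta_{i-1}|-c_i$.

The open path from $a_0$ reaches $h$ in two steps, and the open path from $b_0$ reaches $\bot$ through $b'_{j+1}$. Hence $\Delta_0=0$ at $z=0$, while at $z=1$,
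$$|\Delta_0|\ge|f(j,C)|-0.03\ge B^{2\ell-1}/3-1\ge2c_1.$$
Proposition 10 with $k=\ell-1$ gives $2^{\ell-2}+1$ points at which $\Delta_{\ell-1}$ alternates in sign and has absolute value at least $B^2-2$. At these points each of $a_\ell$ and $b_\ell$ has a unique tight edge, and the edge changes with the sign. □

## C.4 Proof of Proposition 14

*Proof.* Let $\delta_0$ equal $-s_vd_v$ on the left edge of each $v\in U$, and $0$ on right edges. Then $G_{j,C}(zd)$ has rewards $r+z\delta_0$.

*Normalising the penalties.* Let $\varphi(v)$ be the discounted sum of $\delta_0$ along the play from $v$ that uses default edges. For an edge $e$ leaving $v$, define
$$\delta(e)=\delta_0(e)+\beta\varphi(e^+)-\varphi(v).$$
Replacing $r+z\delta_0$ by $r+z\delta$ subtracts $z\varphi$ from the values and preserves the tight edges. The function $\delta$ vanishes on default edges, and it does not depend on $(j,C)$.

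It is not identically zero. Otherwise $\varphi(v)=\beta\varphi(\rho(v)^+)$ for all $v$, which forces $\varphi=0$ and then $\delta_0=0$. By Proposition 13, it suffices to show that a fixed positive multiple of $\delta$ drives $(j,C)$ with probability at least $1/(12q)$.

*Bounding $\delta$.* Let $M$ be the maximum of $|f(j,C)|$ over all $j$ and all $j$-routes $C$. The loop at $h$ is a default edge, so routes of type 0 give $|\delta(b'_k,\bot)|\le M$ for all $k$. It follows that $|\delta(C)|\le2M$ for every route. The discounted sum of $\delta$ over one lap of $C$ is $(1-\beta^{|C|})\delta(C)$, so its absolute value is at most $2MN(1-\beta)$.

Let $e$ be a non-default edge that does not enter $\bot$, and let $v$ be its tail. Take a simple path $\pi$ from $h$ to $v$. If $v$ lies in block $k$, let $\pi$ pass through $o_k$ and then stay in that block. Complete $\pi$ to a cycle in two ways: by default edges alone, and by $e$ followed by default edges. Both cycles are routes, and their one-lap sums differ by $\beta^{|\pi|}\delta(e)$. Since $\beta^N\ge1/2$, we obtain
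$$|\delta(e)|\le8MN(1-\beta).$$
As $\delta\ne0$, these bounds show that $M>0$. Rescale $\delta$ so that $M=Z$. Then $8MN(1-\beta)\le8/N^2$. So every $(j,C)$ satisfies Definition 12, except possibly for the condition $|f(j,C)|\ge\mu$, where $\mu=Z/(3N)$.

*The drift is often large.* Fix $j$ and a type for which the maximum $M$ is attained. They are chosen with probability $1/(3q)$. It remains to show that at least a quarter of the $j$-routes of this type have $|f|\ge\mu$. This is clear for type 0.

A route of type 1 or 2 is described by signs $\xi_0,\dots,\xi_k\in\{\pm1\}$, which record its successive choices between an $a$-vertex and a $b$-vertex. Here $k=m$ for type 1 and $k=2m$ for type 2. The $j$-routes of one type all have the same length, and the edge in each position depends on at most two consecutive signs. Hence
$$f=f_\emptyset+\sum_{i=0}^kf_i\xi_i+\sum_{i=1}^kg_i\xi_{i-1}\xi_i$$
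for some real coefficients.

Suppose that $|f|\ge\mu$ on less than a quarter of the cube. For each $i\ge1$, the squares obtained by varying $\xi_{i-1}$ and $\xi_i$ partition the cube. So $|f|<\mu$ at all four corners of one such square. The alternating sum over its corners gives $|g_i|<\mu$.

These squares also supply, for each $i$, two points that differ only in $\xi_i$ and both have $|f|<\mu$. Their difference gives $|f_i\pm g_i\pm g_{i+1}|<\mu$ for some choice of signs, where $g_0=g_{k+1}=0$. So $|f_i|<3\mu$. Comparing an arbitrary point with one where $|f|<\mu$, we get
$$M<\mu+2\big(3(k+1)+k\big)\mu\le(16m+7)\mu\le3N\mu=Z,$$
which is a contradiction. □

## C.5 Proof of Theorem 15

*Proof.* For Lemke's algorithm, apply Proposition 14 to the covering vector. For the Cottle-Dantzig algorithm, apply it to $\mathbf 1_u$, where $u$ is last in the ordering, and note that one of the two alternating vertices differs from $u$. By Proposition 9, either algorithm makes at least $2^{\ell-2}$ pivots on $\mathcal H_{q,m}$ with probability at least $1/(12q)$.

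For (a), take $q=\lfloor\sqrt n\rfloor$ and $m=\lfloor(n-2)/(2q)\rfloor-3$. Then $N\le n$ and $\ell=(q-2)m=n/2-O(\sqrt n)$.

For (b), take $25k$ disjoint copies of $\mathcal H_{3,m}$, where $m=\lfloor(n/(25k)-20)/6\rfloor\ge2$. Choose the games on the copies independently. A run on the union restricts to a run on each copy, and the events of Proposition 14 for different copies are independent. They all fail with probability at most $(35/36)^{25k}\le2^{-k}$. Otherwise there are at least $2^{m-2}\ge2^{n/(150k)-7}$ pivots.

The choices of a randomized rule are independent of the random game. So both bounds hold over the joint distribution, and by averaging each of them holds for some fixed game. □

## C.6 Proof of Theorem 16

*Proof.* Scale $d$ so that $d_h=(1-\beta)Z$, and define $\delta_0$ as in C.4. On every edge we have $|\delta_0|\le K(1-\beta)Z\le N^{-3}$. The loop $C$ is a left edge, so $|\delta_0(C)|=Z$, and the drift is at least $Z-1$ in absolute value. Thus $\delta_0$ drives $(1,C)$, and Propositions 13 and 9 apply. □

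# D Exponential Lower Bound For Stochastic Games (Proof of Theorem 17)

We use the constants
$$\gamma=\tfrac34,\qquad\kappa=2^{-7},\qquad\eta=\kappa2^{-m},\qquad E=4^m,\qquad H=\frac E{\kappa\eta},\qquad c_i=4^{m-i}-1.$$
The game has a sink $\bot$, with a loop of reward $0$, and six gadgets indexed by $g\in\mathbb Z_6$. Gadget $g$ belongs to Max if $g$ is even and to Min if $g$ is odd, and we put $s_g=(-1)^g$. Its vertices are as follows.

- For $1\le i\le m$, the choice vertex $a_{g,i}$ has a left edge to $a_{g,i-1}$ and a right edge to $b_{g,i-1}$. Both have reward $0$.
- For $1\le i<m$, the edge of $b_{g,i}$ has reward $s_g2^{-i}c_i$. It leads to $a_{g,i-1}$ or $b_{g,i-1}$, each with probability $1/2$.
- The edge of $a_{g,0}$ has reward $0$. It leads to $a_{g,m}$ with probability $1-\eta$, to $a_{g+1,m}$ with probability $\gamma\eta$, and otherwise to $\bot$.
- The edge of $b_{g,0}$ has reward $-s_gH$. It leads to $a_{g-1,m}$ with probability $\gamma$, and otherwise to $\bot$.

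The initial strategy uses the right edges.

From any vertex, and under any strategies, the sink is reached within $m+1$ steps with probability at least $\eta/4$. So the expected time to reach it is at most $T=4(m+1)/\eta$. We first work with $\beta=1$ and $y(\bot)=0$. The $(m+1)$-st iterate of the optimality operator is then a contraction, so the values are well defined and continuous in the rewards. As in Section 2, the values of every penalised game are bounded by $TH$ for all $\beta\le1$, and a large penalty has the same effect as deleting the edge.

Let $u$ be any choice vertex, and consider the games $G(z\mathbf 1_u)$. Within a gadget $g$, write $a_i$ and $b_i$ for $s_g$ times the values of $a_{g,i}$ and $b_{g,i}$. Put
$$X_g=a_m,\qquad L_g=-\gamma X_{g+1},\qquad R_g=-H-\gamma X_{g-1}.$$
The optimality equations become
$$a_0=(1-\eta)X_g+\eta L_g,\qquad b_0=R_g,\qquad b_i=\tfrac12(a_{i-1}+b_{i-1})+2^{-i}c_i,$$
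together with $a_i=\max(a_{i-1},b_{i-1})$ at each unpenalised choice vertex. These equations have the same form in every gadget, so we may assume that $u$ lies in gadget $0$.

**Proposition 18.** *There is a gadget $g\ne0$ in which $a_0-b_0\ge0$ for $z=0$, and $a_0-b_0<-E$ for all large $z$.*

*Proof.* Suppose that $z=0$ or that $z$ is large. Then each $a_i$ equals $a_{i-1}$ or $b_{i-1}$. The constants $2^{-i}c_i$ sum to at most $E$, so
$$\min(a_0,b_0)\le X_g\le\max(a_0,b_0)+E.\tag{2}$$
Since $X_g-a_0=\eta(X_g-L_g)$ and $E/\eta=\kappa H$, this gives
$$\min(L_g,R_g)\le X_g\le\max(L_g,R_g)+\kappa H.\tag{3}$$
In a gadget with no penalty, $\min$ may be replaced by $\max$ in both lower bounds. Let $X=\max_g|X_g|$.

*The case $z=0$.* We have $|\max(L_g,R_g)|\le\gamma X$, so (3) gives $X\le4\kappa H$. If $a_0<b_0$ in some gadget, then (2) gives $X_g\le-H+3\kappa H+E<-4\kappa H$, which is impossible. So $a_0\ge b_0$ in every gadget.

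*The case of large $z$.* Now $u=a_{0,i}$ uses its right edge. By (3) we have $X\le4(1+\kappa)H\le5H$, and hence $|L_0-X_0|\le9H$.

In gadget $0$, put $\Delta=\max(a_0-b_0,0)$. To bound $X_0$ from above, raise the input $a_0$ to $b_0+\Delta$, and drop the constants $2^{-k}c_k$ at a total cost of at most $E$. The recursion then gives $a_k=b_0+\Delta$ and $b_k=b_0+(1-2^{-k})\Delta$ for $k<i$. Since $a_i=b_{i-1}$, all values from layer $i$ onwards are at most $b_0+(1-2^{-i})\Delta$. Therefore
$$X_0\le b_0+(1-2^{-m})\Delta+E.$$
If $\Delta>0$, this gives $2^{-m}\Delta\le E+a_0-X_0\le E+9\eta H$. In either case $\Delta\le2^mE+9\kappa H$. Using $2^mE=\kappa^2H$, we conclude that
$$X_0\le R_0+\Delta+E\le R_0+10\kappa H.\tag{4}$$

Suppose that $a_0-b_0\ge-E$ in every gadget $g\ne0$. Then $a_0\le X_g\le a_0+2E$, and so
$$-\gamma X_{g+1}\le X_g\le-\gamma X_{g+1}+2\kappa H\qquad(g=1,\dots,5).\tag{5}$$
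In particular $X_5\ge-\gamma X_0$. With (4), this gives
$$(1-\gamma^2)(-X_0)\ge(1-10\kappa)H.$$
Chaining the inequalities (5) gives $X_1\le-\gamma^5X_0+6\kappa H$. We also have $X_1\ge R_1=-H-\gamma X_0$. Hence
$$(\gamma-\gamma^5)(-X_0)\le(1+6\kappa)H.$$
The last two displays imply $\gamma(1+\gamma^2)(1-10\kappa)\le1+6\kappa$. The left side exceeds $1.08$ and the right side is below $1.05$, which is a contradiction. □

*Proof (of Theorem 17).* Let $u$ be last in the ordering, and take the gadget $g$ given by Proposition 18. It contains no penalty, so the functions $\Delta_i=2^i(a_i-b_i)$ satisfy $\Delta_i=|\Delta_{i-1}|-c_i$ for $1\le i<m$. By continuity $\Delta_0$ has a zero, and $|\Delta_0|>E\ge2c_1$ for large $z$. Proposition 10 gives $2^{m-2}+1$ values of $z$ at which $a_{m-1}-b_{m-1}$ alternates in sign and has absolute value at least $2^{2-m}$.

Now set $1-\beta=2^{-m}/(T^2H)$, which does not depend on $u$. The discounted values solve the undiscounted equations after each reward outside the sink is changed by at most $(1-\beta)TH$. They therefore differ from the undiscounted values by at most $(1-\beta)T^2H=2^{-m}$. So the alternating signs persist, and $a_{g,m}$ alternates $2^{m-2}$ times in the discounted family $G(z\mathbf 1_u)$. Proposition 9 completes the proof. □
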